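\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}

\subjclass[2020]{57M12, 11R32, 20E18}
\keywords{Chebotarev link, branched cover, decomposition group, Neukirch--Uchida theorem, arithmetic topology}

\title{A short proof of the Neukirch--Uchida theorem for 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gropper, Ueki and Wang proved an analogue of the Neukirch--Uchida theorem for covers of $S^3$ branched over finite sublinks of a stably Chebotarev link. We give a short, self-contained proof of their full theorem, including the local correspondence and the uniqueness of the conjugating element. The topological input is that a second cohomology class is dual to a single knot of the link, and vanishes once that knot is removed. The rest is elementary group theory. The proof needs no zeta functions, cohomology of profinite groups, goodness of 3-manifold groups, or group rings.
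\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the rigidity theorem of Gropper, Ueki and Wang \cite{GUW} directly from covering space theory and Poincar\'e--Lefschetz duality.

\subsection{Rigidity of number fields and of branched covers}

The arithmetic model is the following result.

\begin{theorem*}[Neukirch--Uchida \cite{Neukirch,Uchida}]
Every isomorphism between open subgroups of the profinite group $\Gal(\overline{\mathbb Q}/\mathbb Q)$ is conjugation by a unique element of that group.
\end{theorem*}

In arithmetic topology \cite{Morishita}, number fields are replaced by branched covers of $S^3$, and the primes by an infinite link $\cL=\{K_1,K_2,\dots\}$ of disjoint tame oriented knots. We identify a link with its set of components, and write $[K]$ for the conjugacy class of a knot in a fundamental group.

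Following Mazur \cite{Mazur}, one calls $\cL$ \emph{Chebotarev} if the following holds for all $n$: given a surjection $\rho$ from $\pi_1(S^3\setminus(K_1\cup\dots\cup K_n))$ to a finite group $F$ and a conjugacy class $C\subset F$, the indices $j>n$ with $\rho([K_j])=C$ have natural density $|C|/|F|$. McMullen \cite{McMullen} constructed examples. A Chebotarev link is \emph{stably Chebotarev} if its preimages in the covers branched over its finite sublinks, suitably ordered, are Chebotarev as well.

\subsection{Main results}

Throughout, we assume only the following about $\cL$.
\begin{itemize}
\item[(C)] For every finite $L\subset\cL$, every surjection $\rho:\pi_1(S^3\setminus L)\to F$ to a finite group, and every conjugacy class $C\subset F$, some $K\in\cL\setminus L$ satisfies $\rho([K])=C$.
\end{itemize}
Every Chebotarev link satisfies (C): enlarge $L$ to some $\{K_1,\dots,K_n\}$, which keeps $\rho$ surjective.

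\begin{Def}
Let $\Cov(S^3,\cL)$ consist of the pointed connected finite covers $h:M\to S^3$ branched over finite sublinks of $\cL$. For such a cover put $\cL_M=h^{-1}(\cL)$. Its \emph{absolute Galois group} is
\[
\Gal(M,\cL_M)=\varprojlim_{L\subset\cL_M\text{ finite}}\widehat\pi_1(M\setminus L),
\]
an open subgroup of $G=\Gal(S^3,\cL)$.
\end{Def}

\begin{Def}
A \emph{pro-knot} is a compatible choice of a knot of $\cL_M$ in every cover $M$. The group $G$ acts on the set $X$ of pro-knots, and we write $D_x$ for the stabilizer of $x\in X$. The \emph{decomposition group} of $x$ in an open subgroup $U\subset G$ is $U\cap D_x$.
\end{Def}

For stably Chebotarev links, the next statement is \cite[Theorem 1]{GUW}, together with the local correspondence that defines the bijection in its first part.

\begin{mainthm}[Neukirch--Uchida theorem for 3-manifolds]\label{thm:main}
Let $\cL$ satisfy \textup{(C)}. For $i=1,2$, let $h_i:M_i\to S^3$ belong to $\Cov(S^3,\cL)$, and put $U_i=\Gal(M_i,\cL_{M_i})$. Let $\sigma:U_1\to U_2$ be an isomorphism of profinite groups.
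\begin{enumerate}
\item There is a unique bijection $\tau:X\to X$ such that $\sigma(U_1\cap D_x)=U_2\cap D_{\tau x}$ for all $x$. It descends to a bijection $\sigma_\cL:\cL_{M_1}\to\cL_{M_2}$.
\item Suppose that $\sigma$ \emph{preserves characteristic}, that is, $h_2(\sigma_\cL(K))=h_1(K)$ for all $K\in\cL_{M_1}$. Then exactly one $\alpha\in G$ satisfies $\sigma(u)=\alpha u\alpha^{-1}$ for all $u\in U_1$, and it induces an isomorphism of covers $M_1\to M_2$.
\end{enumerate}
Consequently, $M_1$ and $M_2$ are isomorphic over $S^3$ precisely when some isomorphism $U_1\to U_2$ preserves characteristic.
\end{mainthm}

Part (1) comes from two properties of decomposition groups.

\begin{mainthm}\label{thm:decomp}
Let $\cL$ satisfy \textup{(C)}.
\begin{enumerate}
\item If $x\neq y$, then $D_x\cap D_y=1$. Thus an element of $G$ is determined by its effect on any two distinct pro-knots.
\item A closed abelian subgroup of $G$ that has $(\Z/2)^2$ as a continuous quotient lies in $D_x$ for exactly one $x$.
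\end{enumerate}
\end{mainthm}

These correspond to \cite[Corollary 7.2 and Theorem 7.4]{GUW}, where the subgroup in (2) is taken isomorphic to $\widehat\Z^2$.

\subsection{Relation to other works}

The works in this subsection are cited for credit and comparison. None of their results is assumed in the proofs.

\subsubsection{Arithmetic topology}

The only earlier proof of Theorem \ref{thm:main} that we know is that of \cite{GUW}, which follows the arithmetic proof in \cite[Chapter XII]{NSW}. We keep its division into a local correspondence and a global step, and we take two ideas from it. Knots are removed to kill $H^2(M;\mathbb F_p)$ in \cite[Lemma 6.3]{GUW}, and an auxiliary knot is used to prescribe a character on one torus in $S^3$ in \cite[Theorem 3.7]{GUW}. We apply the first idea to \emph{relative} cohomology, where it yields both of the local-global principles that we need.

The same authors have recently shown that every Chebotarev link is stably Chebotarev \cite{GUW2}, so the removal of the word ``stably'' is due to them. Our Lemma \ref{lem:represent} is an easy qualitative form of that result, and is closely related to Ueki's theorem that Chebotarev links are stably generic \cite{Ueki}. As in \cite{GUW2}, the proof uses lifts of degree one.

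\subsubsection{Anabelian geometry}

The two parts of Theorem \ref{thm:decomp} are analogues of theorems of F.~K.~Schmidt and of Neukirch; see \cite[Chapter XII, \S1]{NSW}. Deducing the first from approximation is classical, and our quaternion argument for the second is a concrete form of Neukirch's use of Brauer classes. Auxiliary primes in central lifting problems are familiar from the Scholz--Reichardt method \cite[Chapter 2]{Serre}.

Lemma \ref{lem:pointwise} is a version of a step of Uchida \cite{Uchida}, which appears as \cite[Lemma 8.2]{GUW}. Here it is proved first, so the invariance of normal subgroups becomes a special case of it and is no longer a prerequisite.

The global step for number fields has recently been reworked. Karshon and Shusterman \cite[\S9]{KS} match the correspondence of primes with a field isomorphism. This is the closest precedent we know for Lemma \ref{lem:match}; they deduce it from a weak form of the theorem, which they prove beforehand by Uchida's method. Solomatin \cite{Solomatin}, building on de Smit and Pintonello, obtains the weak form from a quadratic character attached to a totally split prime, and retains regular modules for the strong form. We obtain the strong form directly from quadratic characters.

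\subsection{Summary of the simplifications}

The table compares the main steps of the two proofs.

\begin{center}\small
\begin{tabular}{@{}p{0.23\textwidth}p{0.37\textwidth}p{0.32\textwidth}@{}}
\toprule
\textbf{Step} & \textbf{In \cite{GUW}} & \textbf{Here}\\
\midrule
Prescribing local characters & Restricted products and a three-term Poitou--Tate sequence & Removing one knot (Proposition \ref{prop:approx})\\[3pt]
Detecting decomposition groups & Asphericity, goodness, and $H^2$ of closed subgroups & Removing one knot (Proposition \ref{prop:lift})\\[3pt]
Invariance of normal subgroups & Zeta functions, Dirichlet density, and totally split knots & One Frobenius element (Lemma \ref{lem:pointwise})\\[3pt]
Constructing $\alpha$ & An embedding problem with a group ring as kernel, and idempotents & Quadratic characters at three knots (Lemma \ref{lem:match})\\
\bottomrule
\end{tabular}
\end{center}

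\subsection{Outline of the paper}

Section \ref{sec:prelim} sets up the covering space theory. Section \ref{sec:localglobal} proves the local-global principles. Section \ref{sec:local} deduces Theorem \ref{thm:decomp} and Theorem \ref{thm:main}(1), and Section \ref{sec:proof} proves Theorem \ref{thm:main}(2). Section \ref{sec:further} comments on the hypotheses.

\section{Preliminaries and background}\label{sec:prelim}

Homomorphisms of profinite groups are continuous. ``Open normal'' always means open and normal in $G$.

\subsection{Absolute Galois groups}

An open subgroup $V\subset G$ corresponds to a cover $M_V\to S^3$ in $\Cov(S^3,\cL)$, and $M_V$ is a closed oriented 3-manifold. Two covers are isomorphic over $S^3$, ignoring base points, exactly when their subgroups are conjugate. Write $\cL_V$ for $\cL_{M_V}$.

We have $V=\Gal(M_V,\cL_V)$, because the profinite completion of a finite-index subgroup is its closure in the completion of the whole group. So a homomorphism from $V$ to a finite group $F$ is the same as a homomorphism $\pi_1(M_V\setminus L)\to F$ for some finite $L\subset\cL_V$, up to enlarging $L$. We use the same letter for both.

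For $K\in\cL_V$, let $T_K$ be the boundary of a tubular neighbourhood of $K$. The \emph{exterior} of a finite link is the complement of disjoint open tubes around its components. Since $\cL_V$ may be dense, we thin the tubes as needed, so that each misses the finitely many other knots under discussion. Thinning only adds a collar to the exterior, and we use the collar to identify the tori and the (co)homology groups before and after.

\subsection{Hilbert ramification theory}

We have $X=\varprojlim_W\cL_W$, where $W$ runs over the open normal subgroups, and $G$ acts through the deck groups $G/W$. Let $x_V\in\cL_V$ be the knot under $x\in X$. For open normal $W\subset V$, the deck group $V/W$ is transitive on the finitely many knots of $\cL_W$ over a given knot of $\cL_V$. By compactness, $x\mapsto x_V$ therefore induces a bijection
\begin{equation}\label{eq:orbits}
V\backslash X\cong\cL_V .
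\end{equation}
The following description of decomposition groups is standard; compare \cite[Chapter 5]{Morishita}.

\begin{lemma}\label{lem:hilbert}
Let $V$ be open, let $\rho:V\to F$ be a homomorphism to a finite group, and let $K=x_V$. Then $\rho(V\cap D_x)$ is conjugate to $\rho(\pi_1(T_K))$. In particular, $D_x$ is abelian.
\end{lemma}

\begin{proof}
It suffices to treat $\rho:V\to V/W$ with $W\subset V$ open normal. By \eqref{eq:orbits} for $W$, the image of $V\cap D_x$ is the stabilizer of $x_W$. The knots of $\cL_W$ over $K$ correspond equivariantly to the components of the preimage of $T_K$. By covering space theory, the stabilizers of these components are the conjugates of $\rho(\pi_1(T_K))$. Taking $V=G$, we see that $D_x$ has abelian image in every finite quotient of $G$.
\end{proof}

\subsection{Chebotarev links}

Condition (C) enters through the next two lemmas.

\begin{lemma}\label{lem:frob}
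For every $g\in G$ and every open normal $W$, there is $x\in X$ with $D_xW=\langle g\rangle W$.
\end{lemma}

\begin{proof}
The quotient map is given by a surjection $\rho:\pi_1(S^3\setminus L)\to G/W$. Choose $K\in\cL\setminus L$ with $gW\in\rho([K])$. The meridian of $K$ is trivial in $\pi_1(S^3\setminus L)$, so $\rho(\pi_1(T_K))$ is conjugate to $\langle gW\rangle$. Apply Lemma \ref{lem:hilbert} to a pro-knot over $K$, and replace that pro-knot by a suitable translate.
\end{proof}

\begin{lemma}\label{lem:represent}
Let $V$ be open, let $L\subset\cL_V$ be finite, and let $n\geq2$. Every class in $H_1(M_V\setminus L;\Z/n)$ is represented by a single knot of $\cL_V\setminus L$.
\end{lemma}

\begin{proof}
Every class lifts when $L$ is enlarged. So we may assume that $L$ is the preimage of a finite $L_0\subset\cL$ containing the branch locus. Then $\Delta=\pi_1(M_V\setminus L)$ has finite index in $\Pi=\pi_1(S^3\setminus L_0)$. Choose a finite-index normal subgroup $N$ of $\Pi$ inside the kernel of $\Delta\to H_1(M_V\setminus L;\Z/n)$, and let $\gamma\in\Delta$ represent the given class.

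By (C) for $\Pi/N$, some knot $K\in\cL\setminus L_0$ is freely homotopic in $S^3\setminus L_0$ to a loop in $\gamma N\subset\Delta$. This loop lifts to a closed loop in the given homology class. The lifted homotopy ends at a closed lift of $K$, which is the required knot.
\end{proof}

\section{Local-global principles from a single knot}\label{sec:localglobal}

Fix an open subgroup $V\subset G$ and an integer $n\geq2$.

\begin{lemma}\label{lem:kill}
Let $E$ be the exterior of a finite, possibly empty, link $L\subset\cL_V$, and let $\omega\in H^2(E,\partial E;\Z/n)$. There is a knot $J\in\cL_V\setminus L$ such that, once the tubes are thin enough to miss $J$, the class $\omega$ restricts to zero in $H^2(E\setminus J,\partial E;\Z/n)$.
\end{lemma}

\begin{proof}
Poincar\'e--Lefschetz duality gives $H^2(E,\partial E;\Z/n)\cong H_1(M_V\setminus L;\Z/n)$. By Lemma \ref{lem:represent}, $\omega$ is dual to a knot $J\in\cL_V\setminus L$. The class dual to $J$ is the image of the Thom class of its normal bundle, which lies in $H^2(E,E\setminus J;\Z/n)$ \cite[\S VI.11]{Bredon}. It therefore vanishes on $(E\setminus J,\partial E)$.
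\end{proof}

We apply the lemma to two obstruction classes. The first application is of Grunwald--Wang type.

\begin{prop}\label{prop:approx}\leavevmode
\begin{enumerate}
\item Let $x_1,\dots,x_r\in X$ lie in distinct $V$-orbits, and let $\psi_1,\dots,\psi_r:V\to\Z/n$ be characters. Some character $\chi:V\to\Z/n$ agrees with $\psi_i$ on $V\cap D_{x_i}$ for every $i$.
\item For each $x\in X$, some homomorphism $V\to(\Z/2)^2$ is surjective on $V\cap D_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be the exterior of a finite $L\subset\cL_V$, and let $c\in H^1(\partial E;\Z/n)$. Apply Lemma \ref{lem:kill} to the coboundary $\delta c\in H^2(E,\partial E;\Z/n)$. The exact sequence of the pair $(E\setminus J,\partial E)$ then shows that $c$ extends to an element of
\[
H^1(E\setminus J;\Z/n)=\Hom\bigl(\pi_1(M_V\setminus(L\cup J)),\Z/n\bigr).
\]
Thus every $c$ is the restriction of a character of $V$.

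For (1), let $L$ consist of the knots $(x_i)_V$, which are distinct by \eqref{eq:orbits}. Let $c$ equal $\psi_i$ on the $i$th torus, and extend it to $\chi$. Then $\chi-\psi_i$ vanishes on that torus, hence on $V\cap D_{x_i}$ by Lemma \ref{lem:hilbert}. For (2), take $L=\{x_V\}$, extend the two elements of a basis of $H^1(\partial E;\Z/2)$, and use Lemma \ref{lem:hilbert} again.
\end{proof}

For the second application, let $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ be the quaternion group, and identify $Q_8/\{\pm1\}$ with $(\Z/2)^2$.

\begin{prop}\label{prop:lift}
If $\phi:V\to(\Z/2)^2$ comes from a homomorphism defined on $\pi_1(M_V)$, then $\phi$ lifts to a homomorphism $V\to Q_8$.
\end{prop}

\begin{proof}
Let $e\in H^2((\Z/2)^2;\Z/2)$ be the class of the central extension $Q_8$. For a connected manifold $Y$, a homomorphism $\pi_1(Y)\to(\Z/2)^2$ lifts to $Q_8$ exactly when the pullback of $e$ vanishes in $H^2(\pi_1(Y);\Z/2)$. That group injects into $H^2(Y;\Z/2)$, since a $K(\pi_1(Y),1)$ can be built from $Y$ by attaching cells of dimension at least $3$.

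Apply Lemma \ref{lem:kill}, with $L=\emptyset$, to the pullback of $e$ in $H^2(M_V;\Z/2)$. The obstruction vanishes on $Y=M_V\setminus J$. So $\phi$ lifts on $\pi_1(M_V\setminus J)$, and hence on $V$.
\end{proof}

\section{The local correspondence}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:decomp}(1)]
Suppose that $1\neq d\in D_x\cap D_y$. Choose an open normal $W$ with $d\notin W$ and $x_W\neq y_W$, and put $V=W\langle d\rangle$. Since $d$ fixes $x$ and $y$, the orbits $Vx=Wx$ and $Vy=Wy$ are distinct. The quotient map $\psi:V\to V/W\cong\Z/n$ satisfies $\psi(d)\neq0$. By Proposition \ref{prop:approx}(1), some character of $V$ equals $\psi$ on $V\cap D_x$ and is zero on $V\cap D_y$. This is absurd, because $d$ lies in both groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}(2)]
Let $A$ be the subgroup and $\phi:A\to(\Z/2)^2$ a surjection. It is enough to find $x$ and an element $1\neq a\in A\cap D_x$. Indeed, for every $b\in A$ the element $a$ then fixes both $x$ and $bx$, so $bx=x$ by part (1). Uniqueness of $x$ also follows from part (1).

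Suppose instead that $A\cap D_x=1$ for all $x$. Choose an open normal $W$ with $A\cap W\subset\ker\phi$, and extend $\phi$ to $AW$ by making it trivial on $W$. The map $G\to G/W$ is defined on $\pi_1(S^3\setminus L_0)$ for some finite $L_0\subset\cL$. Put
\[
B=\bigcup_{x\text{ over }L_0}D_x .
\]
The pro-knots over $L_0$ form finitely many $G$-orbits. So $B$ is a finite union of images of conjugation maps $G\times D_x\to G$, and is compact. The compact set $B\setminus W$ misses the closed subgroup $A$. It therefore misses $V=AW'$ for some open normal $W'\subset W$. This means that
\begin{equation}\label{eq:split}
V\cap D_x\subset W\subset\ker\phi\qquad\text{for all $x$ over $L_0$.}
\end{equation}

Let $L\subset\cL_V$ be the preimage of $L_0$. The map $V\to G/W$ is defined on $\pi_1(M_V\setminus L)$, by way of the projection $M_V\setminus L\to S^3\setminus L_0$. Hence so is $\phi|_V$. By \eqref{eq:split} and Lemma \ref{lem:hilbert}, $\phi|_V$ kills the meridians of $L$, so it is defined on $\pi_1(M_V)$. Proposition \ref{prop:lift} now lifts it to $V\to Q_8$. Since $\phi$ is surjective on $A$, the image of $A$ in $Q_8$ contains one of $\pm\mathbf i$ and one of $\pm\mathbf j$. These do not commute, a contradiction.
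\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma \ref{lem:hilbert} and Proposition \ref{prop:approx}(2), the closed subgroup $U_1\cap D_x$ is abelian and has $(\Z/2)^2$ as a quotient. Theorem \ref{thm:decomp}(2) gives a unique $\tau x\in X$ with $\sigma(U_1\cap D_x)\subset D_{\tau x}$. Define $\tau'$ in the same way from $\sigma^{-1}$. Then
\[
1\neq U_1\cap D_x\subset\sigma^{-1}(U_2\cap D_{\tau x})\subset U_1\cap D_{\tau'\tau x}.
\]
By Theorem \ref{thm:decomp}(1) we have $\tau'\tau x=x$, so both inclusions are equalities. Symmetrically, $\tau\tau'$ is the identity. Finally, $D_{ux}=uD_xu^{-1}$ and the uniqueness of $\tau(ux)$ give
\begin{equation}\label{eq:equivariant}
\tau(ux)=\sigma(u)\,\tau x\qquad(u\in U_1,\ x\in X).
\end{equation}
Hence $\tau$ induces a bijection $U_1\backslash X\to U_2\backslash X$. By \eqref{eq:orbits}, this is the required bijection $\sigma_\cL$.
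\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Assume now that $\sigma$ preserves characteristic. By \eqref{eq:orbits} for $G$, this says that
\[
\tau x\in Gx\qquad\text{for all }x\in X,
\]
and $\sigma^{-1}$ has the same property. So $\tau$ agrees with some element of $G$ at each single pro-knot. We show that one element serves for several pro-knots at once, by applying the next lemma to a product of elements of their decomposition groups.

\begin{lemma}\label{lem:pointwise}
For every $u\in U_1$ and every open normal $W$, there are $g\in G$ and $k\in\Z$ with $\sigma(u)\in gu^kg^{-1}W$. In particular, $\sigma(V)=V$ for every open normal $V\subset U_1\cap U_2$.
\end{lemma}

\begin{proof}
Choose an open normal $W'\subset U_1\cap W$ with $\sigma(W')\subset W$. Lemma \ref{lem:frob} gives $x$ with $D_xW'=\langle u\rangle W'$; note that $D_x\subset U_1$. Writing $\tau x=gx$, we obtain
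\[
\sigma(u)\in\sigma(D_x)\,W\subset gD_xg^{-1}W=g\langle u\rangle g^{-1}W .
\]
Taking $W=V$ and $u\in V$ gives $\sigma(V)\subset V$. The same argument applies to $\sigma^{-1}$.
\end{proof}

\begin{lemma}\label{lem:match}
If $x_1,\dots,x_r\in X$ lie in distinct $G$-orbits, then some $g\in G$ satisfies $gx_i=\tau x_i$ for all $i$.
\end{lemma}

\begin{proof}
Put $y_i=\tau x_i\in Gx_i$. For an open normal $V\subset U_1\cap U_2$, let
\[
S_V=\{g\in G\mid gx_i\in Vy_i\text{ for all }i\}.
\]
These sets are closed and shrink with $V$, and any element of their intersection is as required. By compactness, it suffices to show that each $S_V$ is nonempty.

The set $Z=Gx_1\cup\dots\cup Gx_r$ consists of finitely many $V$-orbits. By the two parts of Proposition \ref{prop:approx}, for each $i$ there is a character $\chi_i:V\to\Z/2$ such that, for $z\in Z$,
\begin{equation}\label{eq:detect}
\chi_i(V\cap D_z)\neq0\iff z\in Vy_i .
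\end{equation}
Since $\sigma(V)=V$, we have $\sigma(V\cap D_{x_i})=V\cap D_{y_i}$. So we can choose $a_i\in V\cap D_{x_i}$ with $\chi_i(\sigma(a_i))=1$. By \eqref{eq:detect}, $\chi_i(\sigma(a_j))=0$ for $j\neq i$.

Apply Lemma \ref{lem:pointwise} to $u=a_1\cdots a_r$ and an open normal $W\subset\bigcap_i\ker\chi_i$. We get $g$ and $k$, independent of $i$, with
\[
1=\chi_i(\sigma(u))=k\sum_{j=1}^r\chi_i(ga_jg^{-1})\qquad(i=1,\dots,r).
\]
For each $i$, some term $\chi_i(ga_jg^{-1})$ is therefore nonzero. As $ga_jg^{-1}\in V\cap D_{gx_j}$, \eqref{eq:detect} gives $gx_j\in Vy_i\subset Gx_i$. This forces $j=i$, so $g\in S_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Fix pro-knots $x_1,x_2$ over two different knots of $\cL$. By Lemma \ref{lem:match} and Theorem \ref{thm:decomp}(1), exactly one $\alpha\in G$ satisfies $\alpha x_1=\tau x_1$ and $\alpha x_2=\tau x_2$.

\medskip

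\underline{Claim 1: $\alpha$ induces $\sigma$.}

\medskip

Let $z\in X$ lie outside $Gx_1\cup Gx_2$. The element that Lemma \ref{lem:match} provides for $x_1,x_2,z$ must be $\alpha$, so $\tau z=\alpha z$. For $u\in U_1$ the same applies to $uz$, and \eqref{eq:equivariant} gives
\[
\sigma(u)\alpha z=\sigma(u)\,\tau z=\tau(uz)=\alpha uz .
\]
There are infinitely many such $z$, so $\sigma(u)\alpha=\alpha u$ by Theorem \ref{thm:decomp}(1).

\medskip

\underline{Claim 2: no other element induces $\sigma$.}

\medskip

If $\sigma$ is conjugation by $\beta\in G$, then $\sigma(U_1\cap D_x)\subset D_{\beta x}$, so $\tau x=\beta x$ for every $x$. Taking $x=x_1,x_2$ gives $\beta=\alpha$.

\medskip

Since $\alpha U_1\alpha^{-1}=U_2$, the element $\alpha$ induces an isomorphism of covers $M_1\to M_2$. Conversely, if the covers are isomorphic, then $\beta U_1\beta^{-1}=U_2$ for some $\beta\in G$. As in Claim 2, the bijection of $X$ attached to conjugation by $\beta$ is $x\mapsto\beta x$, so this isomorphism preserves characteristic. This proves the last assertion of Theorem \ref{thm:main}.
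\end{proof}

\section{Further remarks on the hypotheses}\label{sec:further}

No step used linking numbers or the simple connectivity of $S^3$. Theorems \ref{thm:main} and \ref{thm:decomp} therefore hold, with the same proofs, over any closed connected oriented 3-manifold with a link satisfying (C). Condition (C) itself does not involve an ordering of the link.

The preservation of characteristic is used only in Section \ref{sec:proof}. Gropper, Ueki and Wang ask whether it is automatic for some stably Chebotarev link, and whether it can fail \cite[\S9.1]{GUW}. The present argument does not decide either question.

\end{document}
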